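\documentclass[12pt, reqno]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\renewcommand{\P}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dgr}{d_{\textup{gr}}}
\newcommand{\UIHPQ}{\textup{\textsf{UIHPQ}}}
\newcommand{\UIPQ}{\textup{\textsf{UIPQ}}}
\newcommand{\br}{\textup{\textsf{b}}}
\newcommand{\gmax}{\gamma_{\textup{max}}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\pos}{\operatorname{pos}}

\begin{document}

\title{A short proof that geodesic rays in the uniform infinite half-planar
  quadrangulation return to the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  Baur, Miermont and Richier proved that the uniform infinite half-planar
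  quadrangulation ($\UIHPQ$) contains an infinite sequence of boundary
  vertices of which each geodesic ray misses only finitely many. We give a
  short proof that uses nothing beyond the construction of the map from
  labeled trees. The probabilistic part consists of three one-step
  recursions, all settled by the fact that a bounded convex sequence is
  non-increasing. The geometric part is a direct consequence of the rule
  for drawing edges, and makes no appeal to planarity.
\end{abstract}

\section{Introduction}
The uniform infinite half-planar quadrangulation $\UIHPQ$ describes a large
random quadrangulation with a long boundary, as seen from a typical boundary
edge. Curien and Miermont~\cite{CuMi} constructed it from a two-sided random
walk carrying labeled trees.

Its counterpart without boundary is the $\UIPQ$ of Krikun~\cite{Kr}, the
quadrangular version of the infinite triangulation of Angel and
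Schramm~\cite{AnSc}. Curien, M\'enard and Miermont~\cite{CuMeMi} showed that
the geodesic rays issued from the root of the $\UIPQ$ have infinitely many
vertices in common, and Caraceni and Curien~\cite{CaCu} obtained the same
property for the $\UIHPQ$. Baur, Miermont and Richier~\cite{BaMiRi} then
found that in the half-plane, the common vertices can be taken on the
boundary. The purpose of this note is to give a simpler proof of their
theorem.

\begin{thm}[\cite{BaMiRi}]
\label{thm:main}
With probability one, there is an infinite sequence of distinct boundary
vertices of the $\UIHPQ$ such that each geodesic ray, whatever its starting
point, visits all but finitely many of them. In particular, each geodesic
ray meets the boundary infinitely often.
\end{thm}

The only earlier proof we know is that of~\cite{BaMiRi}, and we keep its
general plan, which has its origin in~\cite{CuMeMi}. One shows by a renewal
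argument that a distinguished ray, the maximal geodesic, keeps returning to
both sides of the boundary, and one then compares an arbitrary ray with it.
The sets $\cR_\pm$ below and the values of $\P(k\in\cR_\pm)$ are also due
to~\cite{BaMiRi}. What changes is the way the two parts are carried out.

For the first part, \cite{BaMiRi} reads the law of the minimal label of one
tree off the two-point function of quadrangulations~\cite{BoGu}. A
decomposition of the walk into arches then gives a non-linear equation for
the minimal label along an excursion. This equation requires its own
uniqueness lemma, and its solution is transferred to the left side by time
reversal and inserted in a product formula. We dispense with excursions and
condition on a single step of the walk. This gives {\it linear} recursions
for the probabilities $\P(k\in\cR_\pm)$ themselves. A three-line convexity
lemma identifies their solutions, and it also yields the law of the minimal
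label of a tree, so that no result from map enumeration is needed.

For the second part, \cite{BaMiRi} uses the planar embedding twice: to force
a ray to cross the maximal geodesic, and to trap it between a maximal
geodesic and the boundary. We replace both arguments by one observation on
the sequence of labels, Lemma~\ref{lem:cut}.

Section~\ref{sec:UIHPQ} recalls the construction of the $\UIHPQ$, and
Section~\ref{sec:proof} contains the proof. The further results
of~\cite{BaMiRi}, on the sparseness of the returns and on other half-planar
models, are not revisited here.

\section{The uniform infinite half-planar quadrangulation}
\label{sec:UIHPQ}
A quadrangulation with a boundary is a planar map whose faces have degree
four, apart from a distinguished face whose contour, not necessarily simple,
is the boundary. The $\UIHPQ$ is the local limit of uniform quadrangulations
rooted on their boundary, as first the number of faces and then the
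perimeter tend to infinity~\cite{CuMi}. As in~\cite[Section 2.2]{BaMiRi}, we
take as its definition the following construction from~\cite{CuMi}, which
extends the bijection of~\cite{BoDFGu}. We write $\Z_+=\{0,1,2,\ldots\}$.

\subsection{A Schaeffer-type construction}
\subsubsection{The treed bridge}
Let $\theta$ be a Galton--Watson plane tree in which a vertex has $r$
children with probability $2^{-r-1}$, $r\in\Z_+$. Its root is labeled $0$,
and every other vertex receives the label of its parent plus an independent
uniform element of $\{-1,0,1\}$.

Let $(\xi_n,\theta_n)_{n\in\Z}$ be i.i.d.\ pairs, where $\xi_n$ is uniform
in $\{-1,1\}$ and $\theta_n$ is a copy of $\theta$ independent of $\xi_n$.
Define the walk $\br$ by $\br(0)=0$ and $\br(n+1)=\br(n)+\xi_n$, $n\in\Z$.
If $\xi_n=-1$, we call $n$ a {\it down-step} and attach to it the tree
$T(n)$ obtained by adding $\br(n)$ to all labels of $\theta_n$. Nothing is
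attached to the other integers. A vertex $v$ of $T(n)$ has {\it position}
$\pos(v)=n$, and its label is denoted by $\ell(v)$. For $k\in\Z_+$, put
\[
H_k=\min\{n\geq 0:\br(n)=-k\},\qquad H'_k=\max\{n\leq 0:\br(n)=-k\}.
\]
Almost surely, all these times exist and all the trees are finite, and we
work on this event. In particular, only finitely many vertices have their
position in a given bounded interval.

\subsubsection{Corners, edges and the boundary}
To each $n\in\Z$ we associate a finite block of labeled terms, all said to
have position $n$. If $n$ is a down-step, the block lists the {\it corners}
of $T(n)$ in left-to-right contour order, each with the label of its vertex.
(A tree with $e$ edges has $2e+1$ corners, the first and the last being at
the root.) Otherwise, the block consists of one {\it phantom} term with label
$\br(n)$, which is not a corner. We concatenate the blocks in the order of
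$\Z$.

Block $n$ begins and ends with the label $\br(n)$. Hence consecutive labels
differ by at most one, and the label goes up after a phantom. To get below
$m$ from $m$ or above, the label has to step from $m$ to $m-1$, and this step
starts at a corner. Thus:
\begin{equation}
\label{eq:ivt}
\parbox{0.85\textwidth}{\it If a term $x$ with label at least $m$ precedes a
  term $y$ with label less than $m$, then some corner labeled $m$ lies
  between $x$ (included) and $y$ (excluded).}
\end{equation}
The {\it successor} of a corner labeled $m+1$ is the first later corner
labeled $m$. For $n\in\Z$, we let $\varphi(n)$ be the vertex of the first
corner with label $\br(n)$ and position at least $n$. Both exist
by~\eqref{eq:ivt}, since $\br$ is unbounded from below on $\Z_+$.

\begin{defn}
  The vertices of the $\UIHPQ$ are those of the trees $T(n)$. It has one
  edge for each corner, joining the vertex of this corner (the {\it tail})
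  to the vertex of its successor (the {\it head}). The edges are drawn
  without crossings, the boundary of the resulting map runs through the
  vertices $\varphi(n)$, $n\in\Z$, and the root vertex is $\varphi(0)$.
\end{defn}
From the tail of an edge to its head, the label decreases by exactly one and
the position does not decrease. Paths may use edges in either direction, and
$\dgr$ is the graph distance.

\subsection{Geodesics in the $\UIHPQ$}
A {\it geodesic ray} is a path $\gamma=(\gamma(t):t\in\Z_+)$ with
$\dgr(\gamma(s),\gamma(t))=|t-s|$ for all $s,t$. It is {\it proper} if the
label decreases at each of its steps.

For $j\in\Z_+$, let $\gmax(j)$ be the vertex of the first corner with label
$-j$ and non-negative position. Since $\br(0)=0$, property~\eqref{eq:ivt}
shows that the corner defining $\gmax(j+1)$ comes after the one defining
$\gmax(j)$, and is therefore its successor. So $\gmax$ is a path, with
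$\ell(\gmax(j))=-j$. It is known as the {\it maximal geodesic}.

\section{Proof of the main result}
\label{sec:proof}
The proof revolves around the two random sets
\begin{align*}
\cR_+&=\{k\in\Z_+:\ell(v)>-k\text{ whenever }0\leq\pos(v)<H_k\},\\
\cR_-&=\{k\in\Z_+:\ell(v)>-k\text{ whenever }H'_k\leq\pos(v)<0\},
\end{align*}
which both contain $0$. We call the integers $H_k$, $k\in\cR_+$, and $H'_k$,
$k\in\cR_-$, {\it cuts}. We first show that there are infinitely many cuts on
each side of the origin. The rest is deterministic: an edge passing over a
cut ends on $\gmax$, and this will force every geodesic ray through the
boundary vertices $\varphi(H_k)$ for large $k\in\cR_+$.

All our computations rely on the following form of the maximum principle.

\begin{lemma}
\label{lem:convex}
Let $d:\Z_+\to[0,\infty)$ be bounded, with $d(0)=0$ and
$2d(k)\leq d(k-1)+d(k+1)$ for $k\geq 1$. Then $d$ is identically zero.
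\end{lemma}
\begin{proof}
  The increments of $d$ are non-decreasing, so if one of them were positive,
  $d$ would be unbounded. Hence $0\leq d(k)\leq d(0)=0$ for all $k$.
\end{proof}

We start with a single tree. The next formula and the recursion behind it are
known, see~\cite{BoDFGu03} and~\cite[Proposition 2.4]{ChDu}. Here
Lemma~\ref{lem:convex} takes the place of the enumerative input.

\begin{prop}
\label{prop:tree}
For $k\in\Z_+$, the probability $h(k)$ that all labels of $\theta$ exceed
$-k$ is given by
\[
h(k)=1-\frac{2}{(k+1)(k+2)}=\frac{k(k+3)}{(k+1)(k+2)}.
\]
\end{prop}
\begin{proof}
  Write $\bar f(k)=\frac13\left(f(k-1)+f(k)+f(k+1)\right)$ for a sequence
  $f$, and let $\eta(k)$ be the claimed value. We have $h(0)=\eta(0)=0$. For
  $k\geq 1$, conditioning on the number of children of the root gives
  $h(k)=\sum_{r\geq 0}2^{-r-1}\bar h(k)^r$, that is, $1/h(k)=2-\bar h(k)$.
  The sequence $\eta$ obeys the same equation, since by telescoping
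\[
2-\bar\eta(k)=1+\frac23\left(\frac1k-\frac1{k+3}\right)
=1+\frac{2}{k(k+3)}=\frac1{\eta(k)}.
\]
Subtracting the two equations, we get
$h(k)-\eta(k)=h(k)\eta(k)\left(\bar h(k)-\bar\eta(k)\right)$. As $h$ and
$\eta$ take values in $[0,1]$, the sequence $d=|h-\eta|$ satisfies
$d(k)\leq\bar d(k)$, which is the inequality in Lemma~\ref{lem:convex}.
Hence $h=\eta$.
\end{proof}

\begin{prop}
\label{prop:cuts}
For $k\in\Z_+$,
\[
\P(k\in\cR_+)=\frac{1}{k+1}\quad\text{and}\quad\P(k\in\cR_-)=\frac{3}{k+3}.
\]
Almost surely, $\cR_+$ and $\cR_-$ are infinite.
\end{prop}
\begin{proof}
  Set $p_\pm(k)=\P(k\in\cR_\pm)$, so that $p_\pm(0)=1$, and let $k\geq 1$.
  We condition on the first step of the walk to the right. If $\br(1)=1$,
  there is no tree at position $0$, and the walk has $k+1$ levels left to
  descend. If $\br(1)=-1$, it has $k-1$ levels left, and there is a tree at
  position $0$ with root label $0$, whose labels must exceed $-k$. Therefore
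\begin{equation}
\label{eq:right}
2p_+(k)=p_+(k+1)+h(k)\,p_+(k-1).
\end{equation}
On the left, there is a tree at position $-1$ exactly when $\br(-1)=1$, and
its root label is then $1$. In the same way, we obtain
\begin{equation}
\label{eq:left}
2p_-(k)=h(k+1)\,p_-(k+1)+p_-(k-1).
\end{equation}
The claimed values equal $1$ at $k=0$ and solve these recursions, because
\[
\frac1{k+2}+\frac{h(k)}{k}=\frac2{k+1},\qquad
\frac{h(k+1)}{k+4}+\frac1{k+2}=\frac2{k+3}.
\]
Since the recursions are linear and $0\leq h\leq 1$, Lemma~\ref{lem:convex}
applies to $|p_+(k)-\frac1{k+1}|$ and to $|p_-(k)-\frac3{k+3}|$. This proves
the formulas.

We conclude with the usual last-exit argument of renewal theory
\cite[Chapter XIII]{Fe}. Let $q=\P(\cR_+=\{0\})$. If $k\in\cR_+$ and $j>k$,
the labels at positions in $[0,H_k)$ automatically exceed $-j$, so that
$j\in\cR_+$ if and only if the labels at positions in $[H_k,H_j)$ exceed
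$-j$. By the strong Markov property of the i.i.d.\ sequence
$(\xi_n,\theta_n)_{n\geq 0}$ at time $H_k$, the probability that $k$ is the
largest element of $\cR_+$ is thus $p_+(k)\,q$. Consequently,
\[
\P(\cR_+\text{ is finite})=q\sum_{k\geq 0}p_+(k).
\]
The series diverges, so $q=0$ and the left-hand side vanishes. The same
argument, with the pairs read in the order $n=-1,-2,\ldots$, applies to
$\cR_-$.
\end{proof}

\begin{remark}
  The ratios $g(k)=p_+(k)/p_+(k-1)$ satisfy $g(k)=h(k)/(2-g(k+1))$, which is
  the non-linear equation studied in~\cite{BaMiRi}. Passing from it
  to~\eqref{eq:right} is the classical correspondence between continued
  fractions and three-term recurrences; see~\cite{BoGu} for the role of
  continued fractions in planar maps. Equation~\eqref{eq:left} also has the
  unbounded solution $(k+1)(k+2)$. The associated Doob transform is the
  Markov chain found in~\cite{CaCu} for the distances to the root along the
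  boundary.
\end{remark}

We turn to the deterministic part. Say that an edge {\it passes over}
$n\in\Z$ if its tail has position less than $n$ and its head has position at
least $n$. A path that joins a position less than $n$ to a position at least
$n$, in either direction, has to use such an edge.

\begin{lemma}
\label{lem:cut}
Let $n$ be a cut, with $\br(n)=-k$. Then $\varphi(n)=\gmax(k)$, and the head
of any edge passing over $n$ is $\gmax(j)$ for some $j\geq k$.
\end{lemma}
\begin{proof}
  Let $j\geq k$. By the definition of a cut, the label $-j$ does not occur
  in the trees with position in $[0,n)$ if $n\geq 0$, or in $[n,0)$ if
  $n<0$. Hence the first corner with label $-j$ and position at least $n$ is
  the one that defines $\gmax(j)$. The case $j=k$ gives
  $\varphi(n)=\gmax(k)$.

  Now suppose that the edge drawn from a corner $c$ passes over $n$, and let
  $m$ be the label of its head. The successor of $c$ is then the first
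  corner with label $m$ and position at least $n$, so it is enough to check
  that $m\leq -k$. If we had $m>-k$, then~\eqref{eq:ivt}, applied to $c$ and
  the first term of block $n$, would give a corner labeled $m$ after $c$
  with position less than $n$. The edge would then not pass over $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  We work on the event that $\cR_+$ and $\cR_-$ are infinite, which has
  probability one by Proposition~\ref{prop:cuts}. The boundary vertices
  $\varphi(H_k)$, $k\in\cR_+$, are distinct, since $\varphi(H_k)$ has label
  $-k$. Let $\gamma$ be any geodesic ray. We show that it visits
  $\varphi(H_k)$ for all large $k\in\cR_+$.

  \smallskip\noindent{\it Step 1: $\gamma$ visits infinitely many vertices of
    $\gmax$.} Given $K$, choose $k\in\cR_+$ and $k'\in\cR_-$, both at least
  $K$, such that $H'_{k'}\leq\pos(\gamma(0))<H_k$. Only finitely many
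  vertices have their position in $[H'_{k'},H_k)$, so $\gamma$ uses an edge
  passing over $H'_{k'}$ or $H_k$. By Lemma~\ref{lem:cut}, it visits
  $\gmax(j)$ for some $j\geq K$.

  \smallskip\noindent{\it Step 2: $\gamma$ eventually follows edges from tail
    to head.} Fix $s$ and $i$ with $\gamma(s)=\gmax(i)$. By Step~1, there are
  arbitrarily large $t$ such that $\gamma(t)=\gmax(j)$ for some $j>i$. For
  such $t>s$,
\begin{equation}
\label{eq:proper}
t-s=\dgr(\gamma(s),\gamma(t))\leq j-i=\ell(\gamma(s))-\ell(\gamma(t)).
\end{equation}
Each step changes the label by $\pm 1$, so all steps between times $s$ and $t$
decrease it. Hence every step after time $s$ goes from a tail to a head.

  \smallskip\noindent{\it Step 3: conclusion.} By Step~2, the position of
  $\gamma$ is non-decreasing from time $s$ on. It is non-negative at time
  $s$, and it is unbounded because $\gamma$ visits infinitely many vertices.
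  So for each $k\in\cR_+$ with $H_k>\pos(\gamma(s))$, the ray uses an edge
  that passes over $H_k$ and whose tail has its position in $[0,H_k)$. As
  $k\in\cR_+$, the label of this tail exceeds $-k$, and that of the head is
  at least $-k$. By Lemma~\ref{lem:cut}, the head can only be
  $\gmax(k)=\varphi(H_k)$.
\end{proof}

The proof did not require $\gamma$ to be proper from its first step on. This
property, established in~\cite{CaCu} for rays from the root and
in~\cite{BaMiRi} in general, now comes at little extra cost.

\begin{corollary}
  Almost surely, every geodesic ray in the $\UIHPQ$ is proper.
\end{corollary}
\begin{proof}
  Let $\gamma$ be a geodesic ray and $v=\gamma(0)$. The iterated successors
  of a corner of $v$ have positions tending to infinity, so the path they
  form passes over a cut. By Lemma~\ref{lem:cut}, it reaches some $\gmax(i)$,
  and it does so in $\ell(v)+i$ steps. Hence
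  $\dgr(v,\gmax(j))\leq\ell(v)+j$ for all $j\geq i$. By Step~1 above,
  $t\leq\ell(\gamma(0))-\ell(\gamma(t))$ for arbitrarily large $t$, and we
  conclude as after~\eqref{eq:proper}.
\end{proof}

\end{document}
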